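# Revenue-Competitive Online Auctions for Reusable Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the revenue of truthful online auctions for a reusable good. One unit is available in each time slot, and each agent privately knows her arrival time, her departure time, and her value for one unit. Hajiaghayi, Kleinberg, Mahdian and Parkes (2005) showed that no deterministic truthful mechanism earns a constant fraction of the offline VCG revenue. They also gave a randomized mechanism with competitive ratio $O(\log h)$, where $h$ is the ratio of the largest value to the smallest. We show that the optimal ratio for randomized mechanisms is $(\log\log h)^{1/2+o(1)}$. We introduce the *block claiming mechanism*, which is universally truthful and attains this ratio, and we extend it to a seller who knows nothing about the range of values. We also prove that every mechanism that is truthful in expectation has ratio $\Omega(\sqrt{\log\log h})$. In particular, randomization does not allow a constant ratio.

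## 1 Introduction

Time on a shared machine cannot be stored. Consider an operator who rents out a computing cluster by the hour. One customer needs the next hour, a second would be content with any hour this week, and a third has not yet arrived. The operator would like to charge more for busy hours, but must sell each hour before learning who comes next. The same situation arises with wireless access, loading docks and observing time on a telescope.

In each of these settings a patient customer can pretend to be in a hurry. Any deal offered to an urgent customer must therefore be matched for a patient one. If the operator serves the patient customer at once, she displaces somebody who would have paid. If he promises her a later hour, he gives up capacity whose value he does not yet know.

Hajiaghayi, Kleinberg, Mahdian and Parkes [8] formalized this problem and compared online mechanisms with the offline Vickrey–Clarke–Groves (VCG) mechanism. For welfare, they showed that the best deterministic ratio is 2. For revenue, they ruled out a constant ratio for deterministic mechanisms and gave an $O(\log h)$-competitive randomized mechanism. These results leave open whether a randomized mechanism can be constant-competitive and, if not, how its ratio must grow with $h$. We answer both questions.

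### 1.1 Our Results

We introduce the *block claiming mechanism*. It divides time into blocks, and lets each arriving agent claim a block that is still free at her level of value. Claims raise the prices faced by later agents. They also identify patient agents who are few enough to be served in slots set aside for them. The mechanism is universally truthful (Theorem 1). When values are known to lie in $[1,h]$, its competitive ratio is
$$O\big(\sqrt{\log\log h\cdot\log\log\log h}\big)$$
(Theorem 2). This is an exponential improvement over $O(\log h)$.

Our second main result is a lower bound of $\Omega(\sqrt{\log\log h})$ (Theorem 3). It holds for all mechanisms that are truthful in expectation, even if they know the range of values and may postpone payments until the end.

Like the mechanism of [8], ours can be run without knowing the range of values. The ratio is then still $(\log\log h)^{1/2+o(1)}$ (Theorem 4). We thus determine the exponent of $\log\log h$, although a factor polynomial in $\log\log\log h$ remains between the bounds.

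### 1.2 Related Work

The closest work is [8], from which we take the model, the benchmark, the greedy allocation rule, the use of a random reserve price, and the link between monotonicity and truthfulness. We know of no earlier improvement on its $O(\log h)$ bound, and of no earlier superconstant lower bound for randomized mechanisms in this model.

Online mechanisms with private arrival times were studied by Friedman and Parkes [6]. Lavi and Nisan [10] proved strong impossibility results for expiring items when agents can overstate their departure times. As in [8], we exclude such reports. Cole, Dobzinski and Fleischer [5] study welfare when winners must learn their payments immediately. Revenue guarantees for a limited supply of nonperishable items are known when values arrive in random order [9, 2]. Our inputs are adversarial.

Doubly logarithmic ratios have appeared in two related problems. Bansal et al. [3] give a randomized $O(\log\log h)$-competitive pricing algorithm, and a roughly quadratically smaller lower bound, for impatient bidders with time windows. Supply there is unlimited, bidders buy at the first price they can afford, and the benchmark is the best price sequence. Babaioff, Blumrosen and Roth [1] prove a doubly logarithmic lower bound on welfare when supply arrives online. Neither model has patient agents who compete for scarce slots and can misreport their windows, which is the source of the difficulty here.

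We also use three familiar tools: a randomly shifted geometric price grid, random sampling of bidders to set prices for others [7], and the virtual value calculation of Myerson [11].

## 2 Preliminaries

Time is divided into slots $t=1,2,\dots$, and one unit can be allocated in each slot. There is a finite set of agents with distinct public identities. The type of agent $i$ consists of a *window* $W_i=\{a_i,\dots,d_i\}$ and a value $v_i>0$. She obtains $v_i$ if she is given a slot in her window, and her utility is quasi-linear. We make the assumptions of [8]:

- **(A1)** An agent can report any value, but only a window contained in her true window.
- **(A2)** Payments are nonnegative, and may be collected when the agent departs.

A set of agents is *schedulable* if its members can be given distinct slots in their windows. We write $\nu(T)$ for the size of a largest schedulable subset of $T$.

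The offline VCG mechanism serves a schedulable set $T^*$ of maximum total value. Schedulable sets form a matroid, so its payments have the following standard form (see [4]). A winner $i$ pays the highest value of a loser $j$ for which $(T^*\setminus\{i\})\cup\{j\}$ is schedulable, and pays zero if there is no such loser. We write $\mathrm{VCG}$ for the total payment.

### 2.1 Online Mechanisms

In each slot $t$, an online mechanism proceeds as follows:

- It receives the reports of the agents who announce arrival at $t$.
- It gives the slot to at most one unserved agent whose reported window contains $t$.
- It collects payments from the agents who depart at $t$.

**Definition 1 (Truthfulness).** A mechanism is *truthful in expectation* if, whatever the others report, reporting her true type maximizes each agent's expected utility and makes it nonnegative. It is *universally truthful* if this holds for every outcome of its random choices.

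**Definition 2 (Competitive ratio).** A mechanism is *$c$-competitive* on a class of instances if its expected revenue is at least $\mathrm{VCG}/c$ on every instance in the class.

A deterministic allocation rule is *monotone* if a winner still wins when she enlarges her window and raises her value. Her *critical value* is the infimum of the values with which she would win, given her window and the other reports.

**Lemma 1 ([8]).** A monotone online allocation rule is truthful if each winner pays her critical value and losers pay nothing.

*Proof.* The critical value $p(W)$ is determined by the reports received up to the agent's departure, and it can only rise when $W$ shrinks. Truthful reporting yields $\max\{v_i-p(W_i),0\}$. Any other report yields either zero or at most $v_i-p(W_i)$. ∎

**Example 1 (Patient agents displace paying agents).** In each of the slots $1,\dots,m$ there are two agents of value 1 who want only that slot. Another $m$ agents have value 2 and window $\{1,\dots,3m\}$. VCG serves the patient agents after slot $m$ and earns $m$. The greedy rule, which gives each slot to the highest waiting bidder, serves them first. Each of them would have won a later slot with any positive bid, so the greedy rule earns nothing.

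## 3 Block Claiming Mechanism

In this section values are known to lie in $[1,2^\Lambda)$, for an integer $\Lambda\ge4$. The *level* of agent $i$ is $\ell_i=\lfloor\log_2v_i\rfloor$. Reports below 1 are rejected, and reports of $2^\Lambda$ or more are assigned level $\Lambda-1$. Let $N_k=\{i:\ell_i\ge k\}$.

We order agents by arrival time, breaking ties by identity. An agent has higher *priority* than another if she has a higher level, or has the same level and is earlier in this order.

**Definition 3 (Claim process).** Partition time into consecutive blocks of equal length. The *claim process* on a set $T$ goes through $T$ in arrival order. Each agent claims the first unclaimed block that meets her window, if there is one. She is then a *claimer*. Otherwise she is *covered*.

**Lemma 2.**

1. The claimers form a schedulable set.
2. If $T\subseteq T'$, then at every point of the arrival order, each block claimed in the process on $T$ is also claimed in the process on $T'$.

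*Proof.* For part 1, give each claimer a slot of her window in the block she claims. For part 2, use induction along the order. If an agent claims block $\beta$ in the process on $T$, all earlier blocks that meet her window are claimed in both processes. In the process on $T'$, either $\beta$ is already claimed or she claims it. ∎

We run two processes for each level $k$.

- The *coarse process at level $k$* runs on $N_k$, with blocks of length $B=6\Lambda$. Let $G_k$ be the set of its covered agents.
- The *fine process at level $k$* runs on $G_k$, with blocks of length 3. Let $F_k$ be the set of its covered agents.

By Lemma 2, $G_{k+1}\subseteq G_k$. In particular, an agent who is a coarse claimer at some level is also a coarse claimer at her own level.

An agent is *wide* if her window contains an entire coarse block, and *narrow* otherwise. She is *tiny* if her window has at most 10 slots. Tiny agents are narrow.

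Given a queue of agents and a price level $\pi(t)$, the *greedy rule* gives slot $t$ to the highest-priority unserved agent $i$ in the queue with $t\in W_i$ and $\ell_i\ge\pi(t)$, if there is one. Set
$$S=\lceil\log_2(6\Lambda^2)\rceil,\qquad s=\big\lceil\tfrac12\log_2(S/\log_2S)\big\rceil\ge1 .$$

**Definition 4 (Block claiming mechanism).** The mechanism $\mathrm{BC}(\Lambda)$ runs one of three auctions, each with probability $1/3$. Winners pay their critical values.

The *reserve auction* draws $k$ uniformly from $\{0,\dots,\Lambda-1\}$. It applies the greedy rule to all agents and all slots, with $\pi\equiv k$.

The *coarse auction* uses parameters $(\sigma,q)=(S,1/2)$, and the *fine auction* uses $(\sigma,q)=(s,2^{-s})$. Both proceed as follows.

- **Random choices.** Choose a parity uniformly. Slots of that parity are *main* slots, and the others are *side* slots. Choose a uniform residue modulo $\sigma$. The levels with that residue form the *grid*. Each agent is *active* with probability $q$, and also receives a fair coin. All choices are independent. Inactive agents are never served, but they take part in the claim processes.
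- **Side slots.** Label the $3\Lambda$ side slots of each coarse block by the pairs $(k,\delta)$ with $0\le k<\Lambda$ and $\delta\in\{-1,0,1\}$. Suppose an active wide agent $i$ claims block $\beta$ in the coarse process at her own level. Choose the least $\delta$ for which her window contains block $\beta+\delta$, and give her the slot labeled $(\ell_i,\delta)$ in that block.
- **Prices.** In the coarse auction, slot $t$ is *marked at level $k$* if its block has been claimed by time $t$ in the coarse process at level $k$. In the fine auction, it is marked at level $k$ if either
  - its block has been claimed by time $t$ in the fine process at level $k$, or
  - it lies in the window of a tiny agent of $N_k$ whose coin shows heads.

  The price level $\pi(t)$ is the highest grid level at which $t$ is marked, or 0 if there is none.
- **Main slots.** All active agents without a side slot form the queue. Main slots are allocated by the greedy rule.

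The rule for side slots is feasible. Only the first and last blocks that meet a window can be partly outside it, so a suitable $\delta$ exists for a wide agent. A side slot determines both a level and a claimed block, so it is promised to at most one agent.

**Theorem 1 (Truthfulness).** $\mathrm{BC}(\Lambda)$ is universally truthful.

See Appendix A.1 for the proof. Intuitively, an agent's report affects claims and prices only at levels up to her own. It therefore has no effect on the agents with higher priority, and only those agents can take a slot from her.

### 3.1 Revenue Guarantee

We first describe where the VCG revenue comes from. For an interval $I$ of slots, let $N_k(I)$ be the set of agents in $N_k$ whose windows lie inside $I$. We say that $I$ is:

- *fillable* at level $k$ if its slots can be given to distinct members of $N_k(I)$, each within her window;
- *contested* at level $k$ if it is fillable, and remains so after any one agent is removed;
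- *good* at level $k$ if it is contested, or if it is fillable and has at least 11 slots.

**Lemma 3.** For each level $k$ there is a family of disjoint intervals, contested at level $k$ and of total length $m_k$, such that $\mathrm{VCG}\le2\sum_k2^km_k$.

The proof is in Appendix A.2. Now let $\mathrm{Rev}_0$, $\mathrm{Rev}_c$ and $\mathrm{Rev}_f$ be the expected revenues of the reserve, coarse and fine auctions. Define
$$g_k=\nu(G_k),\qquad X=\sum_k2^kg_k .$$
The quantity $X$ measures the welfare of agents who are covered in the coarse processes. The next two lemmas show that a $1/O(S)$ fraction of $X$ can be collected, and that the fine auction does well unless $X$ is large.

**Lemma 4.** $X\le128S\cdot\mathrm{Rev}_c+2\,\mathrm{Rev}_0$.

**Lemma 5.** There is an absolute constant $C$ with the following property. If for each level $k$ there are disjoint intervals, good at level $k$ and of total length $m_k$, then
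$$\sum_k2^km_k\le C\big(s2^s\,\mathrm{Rev}_f+2^{-s}X\big).$$

See Appendices A.3 and A.4 for the proofs. In the coarse auction, consecutive grid prices differ by a factor of at least $6\Lambda^2$. A high bidder who raises the price of a block thus destroys less revenue than the reserve auction collects on her account. The wide spacing costs only the factor $S=O(\log\Lambda)$.

The fine auction deals with patient agents like those of Example 1 by activating only a fraction $q$ of all agents. Its income is of order $q$. A displacement requires two active agents, so the loss from displacement is of order $q^2$.

**Theorem 2 (Revenue).** For values known to lie in $[1,h]$, the block claiming mechanism with $\Lambda=\max\{4,\lfloor\log_2h\rfloor+1\}$ has competitive ratio $O(\sqrt{\log\log h\cdot\log\log\log h})$.

*Proof.* Both $s2^s$ and $2^{-s}S$ are $O(\sqrt{S\log S})$. Lemmas 4 and 5 therefore give, for any families of good intervals,
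$$\sum_k2^km_k\le O\big(\sqrt{S\log S}\big)\,(\mathrm{Rev}_0+\mathrm{Rev}_c+\mathrm{Rev}_f).\tag{1}$$
Apply this to the families of Lemma 3, and note that $S=O(\log\log h)$. ∎

Running the welfare-competitive mechanism of [8] instead, with probability $1/2$, adds a constant welfare guarantee at the cost of a factor 2 in revenue.

## 4 Near-Optimality of Block Claiming

In this section we consider any randomized mechanism with the following properties:

- **(P1)** The allocation of slot $t$ depends only on the reports received by time $t$.
- **(P2)** The mechanism is truthful in expectation under (A1).
- **(P3)** Payments are nonnegative. They may depend on all reports, including later ones.

Fix an integer $M\ge3$, and let $L=M^2$ and $n=2^{L+1}$. A *script* is a sequence of consecutive *epochs* $e=1,2,\dots$ that starts at slot 1 and has total length at most $n$. Epoch $e$ has scale $V_e=2^LL^e$ and consists of *phases* $0,1,\dots,D_e$, for some $D_e\le L-1$. It is *full* if $D_e=L-1$. Phase $j$ has $2^j$ slots, and each of its slots $t$ has base value $w_t=V_e2^{-j}$.

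Each slot $t$ of the script has two associated types:

- the *urgent* type, with window $\{t\}$ and value $w_t$;
- the *patient* type, with window $\{t,\dots,n\}$ and value $2w_t$.

A script defines a random instance on $J=(M+2)n$ identities. Independently, each identity takes each urgent type with probability $2/J$, takes each patient type with probability $M/J$, and is otherwise absent.

Let $y_t$ be the probability that an agent with a uniformly random identity wins when she reports the urgent type of slot $t$ and the other identities are drawn in this way. By (P1), $y_t$ depends only on the first $t$ slots of the script.

**Lemma 6.** For every script and every mechanism satisfying (P1)–(P3):

1. $\sum_ty_t\le2n/M$.
2. The expected revenue from the agents of epoch $e$ is at most $V_e\big(4M+2\sum_j\bar y_j\big)$, where $\bar y_j$ is the average of $y_t$ over phase $j$ of that epoch.
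3. If epoch $e$ is full, then $\mathbb E[\mathrm{VCG}]\ge LV_e/2$.

We defer the proof to Appendix A.5. Part 1 holds because serving urgent agents commits the mechanism to serving patient agents, who are far more numerous. Part 2 holds because a patient agent can wait for a later and cheaper phase. The patient agents of an epoch therefore yield only about as much as those of a single phase.

**Theorem 3 (Lower bound).** If $h\ge2^{4^L}$, no mechanism satisfying (P1)–(P3) is $(M/50)$-competitive on instances with values in $[1,h]$. Hence the optimal ratio is $\Omega(\sqrt{\log\log h})$.

*Proof.* Suppose such a mechanism exists. We build a script one epoch at a time, continuing while its length is less than $n/2$. There are then at most $2^L$ epochs, so all values lie between 1 and $2^{L+1}L^{2^L}\le h$.

Given epochs $1,\dots,e-1$, consider the script that appends a full epoch $e$ and stops. This is a valid script, since a full epoch has fewer than $n/2$ slots. By part 2 of Lemma 6, the earlier epochs yield at most
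$$(4M+2L)\sum_{e'<e}V_{e'}\le\frac{4M+2L}{L-1}\,V_e\le4V_e .$$
By part 3 and competitiveness, the total expected revenue is at least $(50/M)\,LV_e/2=25MV_e$. Applying part 2 to epoch $e$ gives
$$25M\le4+4M+2\sum_{j=0}^{L-1}\bar y_j .$$
Thus $\sum_j\bar y_j\ge9M$, and some phase $j$ has $\bar y_j\ge9/M$.

End epoch $e$ after this phase, and go on to epoch $e+1$. This does not change $y_t$ for any slot that is kept. Phase $j$ makes up more than half of the shortened epoch, so the average of $y_t$ over the epoch exceeds $9/(2M)$.

The final script has at least $n/2$ slots. Hence $\sum_ty_t>9n/(4M)$, which contradicts part 1 of Lemma 6. ∎

## 5 Unknown Range of Values

We now drop the assumption that the seller knows a range for the values. Let $h$ be the ratio of the largest value to the smallest in the instance. Let $i_0$ be the first agent in the arrival order, and let $t_0$ be her arrival slot.

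**Definition 5 (Generalized block claiming mechanism).** Run one of the following, each with probability $1/2$. Winners pay their critical values.

- Sell slot $t_0$ to the highest bidder present, breaking ties by identity, and sell nothing else.
- Give slot $t_0$ to $i_0$. Draw $j\ge1$ with probability proportional to $1/j^2$, and set $\Lambda=2^{2^j}$. Run $\mathrm{BC}(\Lambda)$ on the other agents, with windows restricted to the slots after $t_0$ and values measured in units of $v_{i_0}2^{-\Lambda/2}$.

**Theorem 4.** The generalized block claiming mechanism is universally truthful and has competitive ratio
$$O\big(\sqrt{\log\log h}\,(\log\log\log h)^{5/2}\big).$$

See Appendix A.6 for the proof. The first agent supplies a scale, and she has no reason to misreport because she is served for free. Removing one agent can destroy all of the VCG revenue, so Theorem 2 does not apply directly. However, a long contested interval remains fillable after the removal, and Lemma 5 requires nothing more.

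## 6 Conclusion

We have shown that truthful online mechanisms for a reusable good can earn a $(\log\log h)^{-1/2-o(1)}$ fraction of the offline VCG revenue, and no more in the worst case. Both bounds reflect the same tradeoff. When patient agents are few, the seller can afford to serve them along with the urgent ones. When they are many, he can earn revenue from them directly.

It would be interesting to remove the remaining factor of $\sqrt{\log\log\log h}$ for a known range, and to treat jobs that need more than one slot.

## Appendix A: Proofs

### A.1 Proof of Theorem 1

Claims, side slots and prices are determined by the reports received so far, so the mechanism is online. By Lemma 1, it suffices to prove monotonicity with all random choices fixed.

Suppose agent $i$ wins with window $W$ and level $\ell$. Consider a new report with $W'\supseteq W$ and $\ell'\ge\ell$. Let $H$ be the set of other agents who have higher priority than $i$ under her new report. In both runs, the members of $H$ have priority over every agent outside $H$.

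We first show that the members of $H$ receive the same slots in both runs. Whether $j\in H$ receives a side slot depends only on the earlier members of $N_{\ell_j}$, and these all belong to $H$. Whether $\ell_j\ge\pi(t)$ depends only on marks at levels above $\ell_j\ge\ell'$. Marks at level $k$ depend only on $N_k$, so these marks do not involve $i$. The claim follows by induction over the slots.

*Case 1: $i$ won a side slot.* She is still wide. The members of $N_{\ell'}$ who precede her in the new run form a subset of the members of $N_\ell$ who preceded her in the old run. By Lemma 2, the block she claimed before is unclaimed when her turn comes. She is therefore a claimer at level $\ell'$, and again receives a side slot.

*Case 2: $i$ won a main slot $t$.* No member of $H$ receives $t$ in either run. Slot $t$ was not marked at a grid level above $\ell$, so in the new run it is not marked at a grid level above $\ell'$. Hence she receives $t$, unless she receives a side slot or an earlier main slot.

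In the reserve auction, the argument of Case 2 applies with a constant price. ∎

### A.2 Proof of Lemma 3

Fix a schedule of the VCG winners $T^*$. For a loser $j$, let $I(j)$ be the smallest set of slots that contains $W_j$ and, with every occupied slot, contains the window of its occupant. This set is an interval.

For each $t\in I(j)$ there is a chain of moves in which $j$ takes a slot, its occupant moves to another slot, and so on until $t$ is taken. Since $T^*$ is optimal, $t$ must be occupied by an agent of value at least $v_j$.

At level $k$, take the maximal intervals of the union of the sets $I(j)$ over all losers $j\in N_k$. Each such interval $I$ is filled by its occupants, who belong to $N_k(I)$. If one occupant is removed, a chain of moves starting from a loser in $N_k(I)$ refills her slot. So $I$ is contested.

Suppose a winner $i$ pays at least $2^k$. Then $(T^*\setminus\{i\})\cup\{j\}$ is schedulable for some loser $j\in N_k$. The slot of $i$ must lie in $I(j)$, since otherwise this set would contain $|I(j)|+1$ agents with windows inside $I(j)$. Thus at most $m_k$ winners pay at least $2^k$.

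Finally, every payment $p$ is either zero or at least 1, so $p\le2\sum_{k\ge0:\,2^k\le p}2^k$. Summing over the winners proves the lemma. ∎

### A.3 Proof of Lemma 4

We begin with three observations, which are also used for Lemma 5. Consider the coarse or the fine auction, and let $k$ be a grid level.

**Lemma 7.** A winner $i\in N_k$ pays at least $2^k$ in each of the following cases:

1. The auction is coarse, and $i\in G_k$.
2. The auction is fine, and $i\in F_k$.
3. The auction is fine, $i$ is tiny, and every slot of $W_i$ lies in the window of another tiny agent of $N_k$ whose coin shows heads.

*Proof.* Let $i$ report a level below $k$, with the same window. In cases 1 and 2 she is covered in the coarse process at that level, by Lemma 2. In case 3 she is narrow. So she receives no side slot.

In cases 1 and 2, every slot of $W_i$ is marked at level $k$ by the claims of earlier agents, which do not depend on her report. In case 3, every slot of $W_i$ is marked at level $k$ by another tiny agent. So she receives no main slot either. ∎

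Second, let $Z_k(t)$ be the set of narrow claimers in the coarse process at level $k$ whose windows contain $t$. A narrow window meets at most two coarse blocks, so each member of $Z_k(t)$ claims the block of $t$ or an adjacent one. Wide claimers at level $k$ never join the queue, because they are also claimers at their own level. Hence
$$|Z_k(t)|\le3,\quad\text{and every queue agent }j\in N_k\text{ with }t\in W_j\text{ lies in }G_k\cup Z_k(t).\tag{2}$$

Third, let $r_k$ be the expected number of winners who pay at least $2^k$, conditional on $k$ being a grid level. Each level is in the grid with probability $1/\sigma$, and a payment $p$ is at least $\frac12\sum_{k\ge0:\,2^k\le p}2^k$. So the expected revenue of the auction satisfies
$$\sum_k2^kr_k\le2\sigma\cdot\mathrm{Rev}.\tag{3}$$

*The reserve auction.* Suppose the reserve level is $k$, and fix a largest schedule of agents in $N_k$. For each of its pairs $(i,t)$, the greedy rule either serves $i$ or sells $t$. So it serves at least $\nu(N_k)/2$ agents, each of whom pays at least $2^k$. With $Y=\sum_k2^k\nu(N_k)$, this gives $Y\le2\Lambda\,\mathrm{Rev}_0$.

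*The coarse auction.* Condition on $k$ being a grid level, and fix a schedule of $g_k$ agents of $G_k$. Call a slot *blocked* if its block is ever claimed in the coarse process at level $k+S$. (We set $N_{k'}=\emptyset$ for $k'\ge\Lambda$.) By Lemma 2, at most $B\,\nu(N_{k+S})$ slots are blocked, and $\pi(t)\le k$ for every unblocked slot $t$.

Let $(i,t)$ be a pair of the schedule with $t$ unblocked. Note that $i\notin Z_k(t)$. With probability at least $1/32$, slot $t$ is a main slot, $i$ is active, and all members of $Z_k(t)$ are inactive. In this event, either $i$ wins or $t$ goes to an agent of higher priority, who lies in $G_k$ by (2). In both cases that winner pays at least $2^k$, by Lemma 7.

A winner is counted for at most two pairs, once as the agent and once as the recipient of the slot. Therefore
$$\tfrac1{32}\big(g_k-B\,\nu(N_{k+S})\big)\le2r_k .$$
Multiplying by $2^k$, summing, and using (3) gives
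$$X\le128S\,\mathrm{Rev}_c+B2^{-S}Y .$$
Since $B2^{-S}\le1/\Lambda$, the last term is at most $2\,\mathrm{Rev}_0$. ∎

### A.4 Proof of Lemma 5

Consider the fine auction, and condition on $k$ being a grid level.

*Step 1: Choosing pairs.* From each given interval $I$ we choose pairs $(i,t)$ with $i\in N_k(I)$ and $t\in W_i$. The choice does not depend on the mechanism's random choices.

Suppose $|I|\ge11$. Fix $|I|$ agents of $N_k(I)$ who fill $I$. Each claimer among them claims a different block that meets $I$. So at most $|I|/B+2$ of them are coarse claimers at level $k$, and at most $|I|/3+2$ are fine claimers at level $k$. Since $B\ge24$, at least $\frac58|I|-4\ge|I|/4$ of them belong to $F_k$. Pair each of these with her slot.

Suppose $|I|\le10$, so that $I$ is contested. Let $i$ be an agent of highest level in $N_k(I)$, and pair her with any slot of her window. Fix a set $D$ of $|I|$ other agents of $N_k(I)$ who fill $I$. These agents are tiny and have levels at most $\ell_i$.

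Altogether we obtain at least $m_k/10$ pairs, with distinct agents and distinct slots.

*Step 2: Discarding blocked slots.* Call a slot *blocked* if its block is ever claimed in the fine process at level $k+s$, or if it lies in the window of a tiny agent of $G_{k+s}$.

By Lemma 2, at most $3g_{k+s}$ slots are of the first kind. For the second kind, take a largest schedule of the tiny agents of $G_{k+s}$. The window of an unscheduled agent consists entirely of used slots. So the windows of the scheduled agents contain all slots of the second kind, and there are at most $10g_{k+s}$ of them.

At least $m_k/10-13g_{k+s}$ pairs therefore have an unblocked slot.

*Step 3: A favorable event.* For such a pair $(i,t)$, let $E$ be the event that:

- $t$ is a main slot;
- all members of $Z_k(t)\setminus\{i\}$ are inactive;
- all members of $Z_{k+s}(t)$ with level above $\ell_i$ show tails;
- if the pair comes from an interval of at most 10 slots, all members of $D$ show heads.

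The last two requirements concern different agents. Since $q\le1/2$, we have $\Pr[E]\ge2^{-1-3-3-10}=2^{-17}$. The event $E$ is independent of whether $i$ is active.

On $E$, if $i$ wins she pays at least $2^k$, by case 2 or 3 of Lemma 7.

On $E$ we also have $\pi(t)\le\ell_i$. To see this, suppose $t$ is marked at a grid level $k'>\ell_i$, so that $k'\ge k+s$. If the mark comes from a fine claim, then $t$ is blocked, by $G_{k'}\subseteq G_{k+s}$ and Lemma 2. Otherwise it comes from a tiny agent of level at least $k'$ who shows heads. Since $t$ is unblocked, she is not in $G_{k+s}$. She therefore lies in $Z_{k+s}(t)$, which contradicts $E$.

*Step 4: Counting.* Suppose $E$ holds and $i$ is active. Then either $i$ wins, or $t$ goes to an agent $j$ of higher priority. By (2), $j\in G_k$. If $j\in F_k$, she pays at least $2^k$. Otherwise $j$ is a claimer in the fine process at level $k$.

Let $U_t$ be the event that $t$ goes to such a claimer with priority higher than that of $i$. Claims and prices do not depend on who is active, so the allocation to agents of higher priority does not depend on whether $i$ is active. Hence
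$$\Pr[U_t\text{ and }i\text{ is active}]=q\Pr[U_t].$$
By Lemma 2, the fine process at level $k$ has at most $g_k$ claimers. Each is active with probability $q$ and receives at most one slot. Summing over the pairs gives $\sum_t\Pr[U_t]\le qg_k$.

As before, each winner who pays at least $2^k$ is counted for at most two pairs. We conclude that
$$q\,2^{-17}\big(m_k/10-13g_{k+s}\big)\le2r_k+q^2g_k .$$
Multiply by $2^k$ and sum over $k$. Using (3) and $\sum_k2^kg_{k+s}\le2^{-s}X=qX$, we obtain
$$\frac1{10}\sum_k2^km_k\le13qX+2^{17}\Big(\frac{4s}{q}\,\mathrm{Rev}_f+qX\Big).$$
Substituting $q=2^{-s}$ proves the lemma. ∎

### A.5 Proof of Lemma 6

For a type $\theta$ of the script, let $x(\theta)$ and $p(\theta)$ be the winning probability and expected payment of an agent with a uniformly random identity who reports $\theta$. The other identities are drawn independently, so these quantities do not depend on her true type. Let $u(\theta)$ be the expected utility of type $\theta$ from truthful reporting. Averaging (P2) over identities and over the other reports shows that $u(\theta)\ge0$, and that $\theta$ cannot gain by any report permitted by (A1).

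The expected number of winners of type $\theta$ is $\lambda x(\theta)$, and their expected total payment is $\lambda p(\theta)$. Here $\lambda=2$ for urgent types and $\lambda=M$ for patient types.

*Part 1.* The urgent type of slot $t$ pays at most $w_ty_t$. The patient type of slot $t$ can report this urgent type, so her utility is at least $2w_ty_t-w_ty_t=w_ty_t$. Her payment is nonnegative and her value is $2w_t$, so she wins with probability at least $y_t/2$. All winners are served in the first $n$ slots. Hence $M\sum_ty_t/2\le n$.

*Part 2.* Write $V=V_e$. The urgent agents of phase $j$ pay at most $2\cdot2^j\cdot V2^{-j}\bar y_j=2V\bar y_j$ in expectation.

Let $x_j$ and $u_j$ be the averages of $x$ and $u$ over the patient types of phase $j$. These types have value $2V2^{-j}$. A patient type of phase $j-1$ has twice this value and can report any patient type of phase $j$. Therefore
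$$u_{j-1}\ge u_j+2V2^{-j}x_j .$$
Since $u_{D_e}\ge0$, it follows that $u_{j}\ge\sum_{j'>j}2V2^{-j'}x_{j'}$. The expected payment of the patient agents of the epoch is thus
$$\sum_jM2^j\big(2V2^{-j}x_j-u_j\big)\le2MV\sum_jx_j\big(1-2^{-j}(2^j-1)\big)=2MV\sum_j2^{-j}x_j\le4MV .$$

*Part 3.* The number of urgent agents in slot $t$ is binomial with parameters $J$ and $2/J$. It is at most one with probability at most $3e^{-2(J-1)/J}<1/2$. If it is at least two, one of these agents loses under VCG. Slot $t$ is then occupied, and the loser can replace its occupant, who therefore pays at least $w_t$. The base values of a full epoch sum to $LV_e$, which gives the bound. ∎

### A.6 Proof of Theorem 4

*Truthfulness.* We check monotonicity and apply Lemma 1.

In the first branch, a winner who arrives earlier is the only agent present in the first slot. A winner who keeps her arrival time and raises her value remains the highest bidder.

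In the second branch, suppose a winner enlarges her window and raises her value. If she is now first in the arrival order, she wins. Otherwise she was not first before either, so $i_0$, $t_0$ and the unit of value are unchanged. Restricting windows preserves inclusion, so Appendix A.1 shows that she still wins.

*Revenue.* Let $j\ge1$ be the least integer for which $\Lambda=2^{2^j}$ satisfies $2^{\Lambda/2}>h$. Then $j=O(\log\log\log h)$ and $S=O(\log\log h)$, and this $j$ is drawn with probability $\Omega(1/j^2)$. In the units of Definition 5, all values lie in $[1,2^\Lambda)$.

Take the contested intervals of Lemma 3 for the original instance. An interval that does not contain $t_0$ is still contested after $i_0$ and slot $t_0$ are removed, because the window of $i_0$ contains $t_0$.

At each level, at most one interval $I$ contains $t_0$, and $t_0$ is its first slot. Since $I$ is contested, the agents other than $i_0$ can fill it. So $I\setminus\{t_0\}$ is fillable in the reduced instance. Keep it if it has at least 11 slots, and discard it otherwise. This leaves good intervals, and loses at most 11 slots at that level.

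Such a loss occurs at level $k$ only if $t_0$ lies in an interval contested at level $k$. In that case at least two agents of $N_k$ arrive at $t_0$, so the revenue $P$ of the first branch is at least $2^k$. The total loss in $\sum_k2^km_k$ is therefore at most $22P$.

Applying (1) to the reduced instance gives
$$\mathrm{VCG}\le44P+O\big(\sqrt{S\log S}\big)\cdot\mathbb E[\text{revenue of }\mathrm{BC}(\Lambda)].$$
The competitive ratio is thus $O(j^2\sqrt{S\log S})=O\big(\sqrt{\log\log h}\,(\log\log\log h)^{5/2}\big)$. ∎
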